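# A direct proof that class $\mathcal S$ is a measure equivalence invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sako proved that a countable group which measurably embeds into a group of Ozawa's class $\mathcal S$ is itself in $\mathcal S$. We prove this from the definition of an amenable action, by averaging once along the cocycle of the coupling. The proof uses no operator algebras, no orbit equivalence theory, and no separate argument for exactness.

## 1. Introduction

All groups are countable and discrete. We give the set $\operatorname{Prob}(H)\subset\ell^1(H)$ of probability measures on a group $H$ the $\ell^1$-norm and the left translation action.

An action of $H$ on a compact Hausdorff space $Z$ is *amenable* if, for every finite $F\subset H$ and every $\varepsilon>0$, there is a continuous map $m\colon Z\to\operatorname{Prob}(H)$ with
$$\|m(hz)-h\,m(z)\|\le\varepsilon\qquad(h\in F,\ z\in Z).$$
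Let $\beta G$ be the Stone–Čech compactification of a group $G$, and put $\partial G=\beta G\setminus G$. The group $G$ is in *class $\mathcal S$* if the action $(s,t)z=szt^{-1}$ of $G\times G$ on $\partial G$ is amenable. This is Ozawa's definition [O1], as used in [S].

We prove the stronger form of Sako's main theorem, in which only one fundamental domain is assumed to have finite measure.

**Theorem** (Sako [S, Theorem 3.1]). *Let $G$ and $\Gamma$ have commuting measure preserving actions on a measure space $(\Sigma,\nu)$. Suppose that there are measurable sets $X,Y\subset\Sigma$ with*
$$\Sigma=\bigsqcup_{\gamma\in\Gamma}\gamma X=\bigsqcup_{g\in G}gY,\qquad 0<\nu(X)<\infty .$$
*If $\Gamma\in\mathcal S$, then $G\in\mathcal S$.*

Measure equivalence is the case where also $\nu(Y)<\infty$. So class $\mathcal S$ is a measure equivalence invariant [S, Theorem 1.2]. If the decompositions hold only modulo null sets, we discard a $G\times\Gamma$-invariant null set so that they hold exactly.

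### Previous proofs

I know of two published proofs. Both rest on the following characterization [O1; BO, Chapter 15]: a group $G$ is in $\mathcal S$ if and only if it is exact and has *property (S)*. Property (S) asks for a map $\mu\colon G\to\operatorname{Prob}(G)$ with $\|\mu(sgt)-s\mu(g)\|\to0$ as $g\to\infty$, for all $s,t\in G$. Both proofs treat exactness separately.

* **Sako [S]** reduces to stable orbit equivalence and uses a $C^*$-algebraic form of the characterization. He applies nuclearity of crossed products by amenable actions and the lifting theorems of Choi–Effros and Arveson. Exactness of $G$ comes from the theory of weakly exact von Neumann algebras [O2].

* **T. Deprez [D, Theorem F and §5]** gives the simplest earlier proof that I know. It is stated for measure equivalence, and it also covers locally compact groups, which we do not consider. He quotes the invariance of exactness (see [DL]) and the description of measure equivalence by stably isomorphic cross section equivalence relations. He then defines property (S) for equivalence relations and transfers it from one group, through the two relations, to the other group.

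### What is new

The contribution is the proof. We work with maps $G\to\operatorname{Prob}(G)$ whose values all lie below one summable function. Such maps extend continuously to $\beta G$, so they witness amenability on $\partial G$ directly. Moreover, unlike having support in a fixed finite set, this condition is preserved by averaging over a coupling.

As a result, the single formula (4) below proves the whole theorem. We do not need the characterization above, the invariance of exactness, or any equivalence relations. Beyond elementary measure theory and compactness, we use only Tietze's extension theorem and the universal property of $\beta G$.

The individual devices have precedents. Averaging along a cocycle is a standard way to transfer approximation properties [J, DL]. Pushing measures forward by means of a fundamental domain is how one shows that amenability passes to subgroups, and it is used for cross sections in [D, M]. The lemma in §2 is an elementary variant of the criteria in [O1, §4] and [BO, §15.2]; see also [W, Proposition 2.1] for a finite-support version.

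## 2. Restating the definition

Call a map $\mu\colon G\to\operatorname{Prob}(G)$ *dominated* if there is $w\in\ell^1(G)$ such that $\mu(g)\le w$ pointwise for every $g\in G$. For a finite set $F\subset G$ and $\varepsilon>0$, an *$(F,\varepsilon)$-map* is a dominated map $\mu$ such that
$$\|\mu(sgt^{-1})-t\,\mu(g)\|\le\varepsilon\quad\text{for all }s,t\in F\text{ and all but finitely many }g\in G.$$

**Lemma.** *A group $G$ is in $\mathcal S$ if and only if it has an $(F,\varepsilon)$-map for every finite $F\subset G$ and every $\varepsilon>0$.*

*Proof.* Let $\mu$ be an $(F,\varepsilon)$-map dominated by $w$. Put
$$m(g)=\mu(g^{-1})\otimes\mu(g)\in\operatorname{Prob}(G\times G).$$
For $s,t\in F$ and all but finitely many $g$,
$$\|m(sgt^{-1})-(s,t)m(g)\|\le\|\mu(tg^{-1}s^{-1})-s\mu(g^{-1})\|+\|\mu(sgt^{-1})-t\mu(g)\|\le2\varepsilon .$$
The set $\{\xi\in\operatorname{Prob}(G\times G):\xi\le w\otimes w\}$ is norm compact, by dominated convergence. Hence $m$ extends continuously to $\beta G$. The bound $2\varepsilon$ persists on $\partial G$, which lies in the closure of every cofinite subset of $G$. This proves the "if" part.

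Conversely, let $G\in\mathcal S$, and let $m\colon\partial G\to\operatorname{Prob}(G\times G)$ witness amenability for $F\times F$ and $\varepsilon$. The second marginals of the measures $m(z)$ form a compact subset of $\ell^1(G)$. So some finite set $E\ni e$ has mass at least $1-\varepsilon$ for all of them.

Let $r(z)\in\operatorname{Prob}(E)$ be the second marginal of $m(z)$, with its mass outside $E$ moved to $e$. This changes the marginal by at most $2\varepsilon$ in norm. Thus $r$ is continuous and
$$\|r(szt^{-1})-t\,r(z)\|\le5\varepsilon\qquad(s,t\in F,\ z\in\partial G).$$
The simplex $\operatorname{Prob}(E)$ is a retract of $\mathbb R^E$, so Tietze's theorem extends $r$ to a continuous map $\beta G\to\operatorname{Prob}(E)$. For $s,t\in F$, the set
$$\{z\in\beta G:\|r(szt^{-1})-t\,r(z)\|\ge6\varepsilon\}$$
is compact and contained in the discrete set $G$, so it is finite. Therefore $r|_G$ is an $(F,6\varepsilon)$-map, dominated by $1_E$. ∎

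## 3. Proof of the theorem

Normalize $\nu$ so that $\nu(X)=1$.

### Three standard facts about the coupling

For $g\in G$ and $x\in X$, let $c(g,x)$ be the unique element of $\Gamma$ such that
$$g\cdot x:=c(g,x)\,gx\in X.$$
Since the two actions commute, uniqueness shows that $(g,x)\mapsto g\cdot x$ is an action of $G$ on $X$, and that
$$c(gh,x)=c(g,h\cdot x)\,c(h,x).\tag{1}$$
This action preserves $\nu|_X$, because each bijection $x\mapsto g\cdot x$ is given piecewise by elements of $G\times\Gamma$.

For $x\in X$, let $P_x\colon\ell^1(\Gamma)\to\ell^1(G)$ be the push-forward defined by
$$P_x\delta_\gamma=\delta_h\quad\text{if }\gamma^{-1}x\in hY.$$
It is a positive linear contraction that preserves total mass, and its matrix entries are measurable in $x$. For $t\in G$ we have $(c(t,x)\gamma)^{-1}(t\cdot x)=t\gamma^{-1}x$. Therefore
$$P_{t\cdot x}\big(c(t,x)\,\xi\big)=t\,P_x\xi\qquad(\xi\in\ell^1(\Gamma)).\tag{2}$$

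Finally, for every finite $L\subset\Gamma$ and every $\varepsilon>0$,
$$\nu\{x\in X:c(g,x)\in L\}\le\varepsilon\quad\text{for all but finitely many }g\in G.\tag{3}$$
Indeed, the set $B=X\cup L^{-1}X$ has finite measure, so $\nu(B\setminus KY)\le\varepsilon/2$ for some finite $K\subset G$. Let $g\notin KK^{-1}$, so that $gKY\cap KY=\emptyset$. If $c(g,x)\in L$, then $x$ and $gx$ both lie in $B$, but they cannot both lie in $KY$. So one of them lies in $B\setminus KY$, which gives (3).

### The averaging argument

Fix a finite set $S\subset G$ and $\varepsilon>0$. Choose a finite set $F\subset\Gamma$ such that
$$\nu\{x\in X:c(s,x)\notin F\}\le\varepsilon\qquad(s\in S).$$
By the Lemma, $\Gamma$ has an $(F,\varepsilon)$-map $\mu$. Let $w\in\ell^1(\Gamma)$ dominate $\mu$, and let $L\subset\Gamma$ be its finite exceptional set. Define $\eta\colon G\to\operatorname{Prob}(G)$ by the coordinatewise integral
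$$\boxed{\ \eta(g)=\int_X P_x\,\mu\big(c(g,x)\big)\,d\nu(x).\ }\tag{4}$$
We show that $\eta$ is an $(S,7\varepsilon)$-map.

First, $\eta$ is dominated by $\int_XP_xw\,d\nu(x)$. This function on $G$ has total mass $\|w\|<\infty$, by Tonelli's theorem.

Next, let $s,t\in S$ and $g\in G$. Consider the following functions of $x\in X$:
$$a=c(s,g\cdot x),\qquad\gamma=c(g,x),\qquad b=c(t,x).$$
By (1), $c(sgt^{-1},t\cdot x)=a\gamma b^{-1}$. Substitute $t\cdot x$ for $x$ in the integral defining $\eta(sgt^{-1})$, and apply (2) to $t\eta(g)$. This gives
$$\eta(sgt^{-1})-t\,\eta(g)=\int_XP_{t\cdot x}\big[\mu(a\gamma b^{-1})-b\,\mu(\gamma)\big]\,d\nu(x).$$
The integrand always has norm at most $2$. It has norm at most $\varepsilon$ unless
$$a\notin F,\qquad b\notin F,\qquad\text{or}\qquad\gamma\in L.$$
The first two events each have measure at most $\varepsilon$, by the choice of $F$ and because $x\mapsto g\cdot x$ preserves the measure. By (3), the third has measure at most $\varepsilon$ for all but finitely many $g$. For those $g$,
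$$\|\eta(sgt^{-1})-t\,\eta(g)\|\le\varepsilon+2\cdot3\varepsilon=7\varepsilon .$$

Since $S$ and $\varepsilon$ were arbitrary, the Lemma gives $G\in\mathcal S$. ∎
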